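\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\im{\mathop{\rm Im}}
\def\sgn{\mathop{\rm sgn}}
\def\diag{\mathop{\rm diag}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\cS{{\cal S}}
\def\cZ{{\cal Z}}
\def\cC{{\cal C}}
\def\cN{{\cal N}}
\def\g{{\mathfrak g}}
\def\ve{\varepsilon}

\begin{document}

\title{Causal fields of arbitrary spin over de Sitter space\\
and their generalized coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All systems of generalized coherent states over de Sitter space of
dimension $d\ge3$ are found, for every unitary irreducible representation
of the de Sitter group and every finite-dimensional Lorentz type. They are
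used to classify the causal invariant two-point functions of free and
interacting fields of any spin. No analyticity or Hadamard condition is
imposed. We assume only that the Casimir operator is bounded below, and
this assumption cannot be dropped. Causality is shown to hold separately in
each irreducible component, where it fixes the propagator up to a factor.
This propagator obeys Huygens' principle if and only if $d$ is even and the
infinitesimal character is integral.
\end{abstract}

\section{Introduction}

During the last three decades, complex analysis and representation theory
have become the main tools for quantum fields over de Sitter (dS) space.
Bros and Moschella~\cite{BM} obtained scalar two-point functions as boundary
values from two tuboids in the complexified dS space, and derived a
K\"all\'en--Lehmann representation under this analyticity assumption.
Pol'shin~\cite{P} treated their plane waves as generalized coherent states
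(CS), expanded the four-dimensional massive scalar field over them, and
computed its propagator off the light cone. For arbitrary spin the closest
results are those of Frahm, Neeb and \'Olafsson~\cite{FNO1,FNO2}. They
realize every unitary irreducible representation of $SO_0(1,d)$ over dS
space by such boundary values and prove that the resulting nets are local.
K\"all\'en--Lehmann decompositions in the Bunch--Davies state have been
derived for symmetric traceless tensors~\cite{LPSS} and for
spinors~\cite{Sch}. Without analyticity one meets the $\alpha$-vacua of the
scalar and Dirac fields~\cite{MA,Col}; the scalar kernels are studied
in~\cite{OS}. Deser and Waldron~\cite{DW} found that the four-dimensional
partially massless fields of spin $s\le3$ propagate on the light cone and
conjectured this for all spins (see also~\cite{DW2,GP}).

These works construct causal fields, or assume analyticity, or treat
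particular spins. Three questions are left. Are there causal fields other
than those built from the two tuboids? Is a causal two-point function always
a superposition of causal free ones? For which representations does the
propagator live on the light cone? We answer them for all $d\ge3$ and all
Lorentz types, including spinors and tensors of mixed symmetry.
Theorem~\ref{t1} shows that the two tuboid systems span all CS systems, with
one explicit exception. Theorem~\ref{t2}, the main result, describes all
causal two-point functions. It contains the dS analogue of Weinberg's
theorem on the Lorentz types able to carry a given particle~\cite{W}, the
completeness of the $\alpha$-vacua for every spin, and the relation between
spin and statistics. Theorem~\ref{t3} is the criterion for Huygens'
principle. Gauge fields enter through their gauge-invariant field strengths,
since we always work with a positive scalar product.

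The paper is arranged as follows. Section 2 defines CS systems of a given
Lorentz type, and section 3 lists the facts on representations that we use.
In section 4 we find all CS systems by continuing the field equation to the
sphere. Their two-point functions are evaluated in section 5. Section 6
classifies the causal fields. In section 7 we compute the propagator, light
cone included, compare it with that of~\cite{P}, and decide when it has no
tail.

\section{Definition of the CS systems}

Let $e_0,\ldots,e_d$ be the standard basis of $\R^{d+1}$, with the metric of
signature $(+-\cdots-)$ and $d\ge3$. We put the dS radius equal to one. Then
dS space is $X=\{x\cdot x=-1\}$, and $X_\C$ is the same quadric in
$\C^{d+1}$. The dS group is
$G={\rm Spin}_0(1,d)\subset G_\C={\rm Spin}(d+1,\C)$, with complexified Lie
algebra $\g$. The stabilizer of $o=e_d$ is the Lorentz group
$H={\rm Spin}_0(1,d-1)$, that of $e_0$ is $K={\rm Spin}(d)$, and
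$M=K\cap H$. Let $g_t$ be the boost in the $(0,d)$ plane:
\[
g_to=(\sinh t,0,\ldots,0,\cosh t),\qquad g_{\pm i\pi/2}\,o=\pm ie_0 .
\]
The tuboids $T^\pm\subset X_\C$ consist of the points $z$ for which
$\pm\im z$ is timelike and forward. They contain the hyperbolic spaces
$G(\pm ie_0)$ as totally real submanifolds, and have $X$ in their boundary.

A \emph{Lorentz type} is a finite-dimensional irreducible representation $E$
of $H$. We denote the first entry of its highest weight by $\ell$ and put
$n=2\ell$. Thus $n$ is even for tensors and odd for spinors. The type $E$
defines a holomorphic homogeneous bundle $\cE$ over $X_\C$. Its fibres
$E_\pm$ at $\pm ie_0$ are irreducible representations of $K$. For $d=4$ and
$E=(j_1,j_2)$ they are $(j_1,j_2)$ and $(j_2,j_1)$, and $\ell=j_1+j_2$.

Let $U$ be a unitary representation of $G$ in $\cH$. A \emph{CS system of
type $E$} is a continuous equivariant linear map
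\[
\Phi:\cH\to{\cal D}'(X,\cE),\qquad v\mapsto\Phi_v .
\]
On smooth vectors it has the form $\Phi_v(go)=g\,\eta(U(g^{-1})v)$, where
$\eta:\cH^\infty\to E$ is continuous and commutes with $H$. The components
of $\eta$ span a finite-dimensional Lorentz-invariant space of generalized
vectors. Their translates are the CS attached to the points of $X$. For
scalar $E$ this is the construction used in~\cite{P}.

The two-point function of $\Phi$ is
\[
W_\Phi(x,x')=\Phi(x)\Phi(x')^\dagger
=\sum_i\Phi_{v_i}(x)\otimes\overline{\Phi_{v_i}(x')},
\]
where $v_i$ is an orthonormal basis. It is an invariant distribution kernel
of positive type. Conversely, every such kernel comes from an injective CS
system, unique up to unitary equivalence. An invariant kernel $W$ is
determined by the distribution $W(x,o)$. We call it \emph{causal} if it
vanishes at spacelike separation $x\cdot x'>-1$, that is, if $W(x,o)=0$ for
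$x^d<1$.

\section{Representations of the de Sitter group}

Let $J_{AB}$ be the anti-Hermitian generators and
$\cC=\frac12J_{AB}J^{AB}$. On sections of $\cE$ we have
$\cC=-\Box+{\rm const}$, where $\Box=\nabla^\mu\nabla_\mu$. The constant is
zero for scalars, so $\cC$ plays the role of the squared mass. For an
irreducible $U$ we write $V$ for the $(\g,K)$-module of $K$-finite vectors.
Its \emph{infinitesimal character} $\chi$ is the set of eigenvalues of all
Casimir operators. We use the following known results.

\smallskip\noindent
(a) Every irreducible $(\g,K)$-module is a subquotient of a principal series
module induced from an irreducible representation $\sigma$ of $M$. The
latter module contains exactly the $K$-types that contain $\sigma$, each of
them once~\cite{Kn}.

\smallskip\noindent
(b) Two irreducible modules with the same infinitesimal character and a
common $K$-type are isomorphic. Indeed, an irreducible module is determined
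by the action of $U(\g)^K$ on one isotypic component~\cite{LM}, and
$U(\g)^K$ is generated by the centres of $U(\g)$ and
$U({\mathfrak k})$~\cite{Knop}.

\smallskip\noindent
(c) For $k=0,1,\ldots$ let $Y_k$ be the module of $K$-finite functions on
the forward light cone of $\R^{d+1}$ that are homogeneous of degree $k$. It
contains the module $P_k$ of harmonic polynomials of degree $k$, which is
not a direct summand. The quotient $V_k=Y_k/P_k$ is irreducible and unitary.
Its $K$-types are $(L,0,\ldots,0)$ with $L>k$, and $\cC=-k(k+d-1)$ on
it~\cite{Hi}. These are the scalar tachyons and, for $k=0$, the minimally
coupled massless scalar.

\smallskip\noindent
(d) Let $V$ be nontrivial, irreducible and unitary, and let $F$ be
irreducible and finite-dimensional. Then $\Ext^1_{\g,K}(V,F)=0$ unless
$(V,F)=(V_k,P_k)$ for some $k$, and in that case it is one-dimensional. This
is the Vogan--Zuckerman classification~\cite{VZ} in degree one. The only
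$\theta$-stable parabolic subalgebras that contribute have Levi algebra
$so(2)\oplus so(1,d-2)$.

\smallskip\noindent
(e) For irreducible $U$, every linear map $V\to E$ commuting with the Lie
algebra of $H$ extends continuously to $\cH^\infty$ (\cite{BD} and
\cite[Appendix C]{FNO1}).

\smallskip\noindent
(f) For $v\in V$ the map $g\mapsto U(g)v$ extends holomorphically to the set
of $g\in G_\C$ with $g\,ie_0\in T^+$ (\cite{KS}; see~\cite[\S2]{FNO2}).

\smallskip\noindent
(g) The matrix elements of a nontrivial irreducible $U$ vanish at
infinity~\cite{HM}.

\section{Coherent states of arbitrary spin}

Let $U$ be nontrivial and irreducible, with $\cC=\lambda$. Denote by $\cS$
the module of $K$-finite distribution solutions of $\cC s=\lambda s$ in
$\cE$ over $X$. By (e), the CS systems of type $E$ correspond bijectively to
the elements of $\Hom_{\g,K}(V,\cS)$.

Fix a $K$-type $\gamma$ and put $r=\dim\Hom_M(\gamma,E)$. A $K$-map
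$s:\gamma\to\cS$ is determined by the function
$f(t)=g_t^{-1}s(g_to)\in\Hom_M(\gamma,E)$. Separation of variables turns the
field equation into
\begin{equation}\label{ode}
f''+(d-1)\tanh t\,f'+B(t)f=0,
\end{equation}
where the matrix $B(t)$ is holomorphic wherever $\cosh t\ne0$. Hence
$\dim\Hom_K(\gamma,\cS)=2r$, and $f$ continues to the strip
$|\im t|<\pi/2$. Imaginary values of $t$ describe the sphere
\[
\Sigma=\{z\in X_\C:\ z^0\in i\R,\ z^1,\ldots,z^d\in\R\}
\]
without its poles $\pm ie_0$. Thus $\cS$ is also the module of $K$-finite
solutions on the twice punctured sphere. The sphere is an orbit of the
compact form $G_u$ of $G_\C$, and $\cC$ is elliptic on it.

Let $\cS_\pm\subset\cS$ be the submodules of solutions that are smooth at
$\pm ie_0$. Their intersection $\cZ$ is an eigenspace of $\cC$ on $\Sigma$,
so it is finite-dimensional. By Frobenius reciprocity, $\cZ$ is the sum of
the irreducible $G_\C$-modules that contain $E$ and have $\cC=\lambda$, each
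taken once.

The Dirichlet problem for $\cC-\lambda$ in a small polar cap has a unique
solution for all boundary data. Therefore $\dim\Hom_K(\gamma,\cS_\pm)=r$. If
$\gamma$ does not occur in $\cZ$, these two subspaces meet only in zero, so
they span $\Hom_K(\gamma,\cS)$. The module $V$ is irreducible and has
infinitely many $K$-types. Consequently the image of every homomorphism
$V\to\cS$ lies in $\cS_++\cS_-$. Also $\Hom_{\g,K}(V,\cZ)=0$. The sequence
$0\to\cZ\to\cS_+\oplus\cS_-\to\cS_++\cS_-\to0$ now gives the exact sequence
\begin{equation}\label{mv}
0\to\bigoplus_\pm\Hom_{\g,K}(V,\cS_\pm)\to\Hom_{\g,K}(V,\cS)
\to\Ext^1_{\g,K}(V,\cZ).
\end{equation}

Evaluation at the pole maps $\Hom_{\g,K}(V,\cS_\pm)$ to $\Hom_K(V,E_\pm)$.
This map is injective. Indeed, if all solutions in a submodule vanish at the
pole, so do all their derivatives, and the solutions are analytic there. It
is also surjective. For $\alpha_\pm\in\Hom_K(V,E_\pm)$, the Poisson
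transform
\begin{equation}\label{poisson}
\Phi^\pm_v\bigl(g(\pm ie_0)\bigr)=g\,\alpha_\pm(U(g^{-1})v),\qquad g\in G,
\end{equation}
extends holomorphically to a neighbourhood of the pole, and
by~(\ref{ode}) it defines an element of $\cS_\pm$. By (a), the space
$\Hom_K(V,E_\pm)$ has dimension at most one. We thus have a system
$\Phi^\pm$, unique up to a factor, whenever $V$ contains $E_\pm$.

By (d), the last term of~(\ref{mv}) vanishes unless $V=V_k$ and $E$ occurs
in $P_k$. The latter means that $E$ consists of the symmetric traceless
tensors of a rank $j\le k$. In this case $V$ does not contain $E_\pm$, so
$\dim\Hom_{\g,K}(V,\cS)\le1$.

To see that the dimension is one, apply~(\ref{poisson}) to $Y_k$. It gives a
homomorphism ${\cal P}:Y_k\to\cS_+$ that maps $P_k$ onto the unique copy of
$P_k$ in $\cZ$. The antipodal map $x\mapsto-x$ acts on tensor fields by an
involution ${\cal A}$. This involution commutes with $G$, exchanges $\cS_+$
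and $\cS_-$, and acts on that copy by a sign $\epsilon$. Hence
${\cal P}-\epsilon{\cal AP}$ vanishes on $P_k$. If it vanished identically,
${\cal P}$ would map $Y_k$ into $\cZ$, and $P_k$ would be a direct summand
of $Y_k$, contrary to (c). So it defines a nonzero system $\Phi^{(k)}$ in
$V_k$, with ${\cal A}\Phi^{(k)}=-\epsilon\Phi^{(k)}$. We have proved

\begin{theorem}\label{t1}
For a nontrivial irreducible unitary representation $V$, the space of CS
systems of type $E$ has the following basis: $\Phi^+$, if $V$ contains
$E_+$; $\Phi^-$, if $V$ contains $E_-$; and $\Phi^{(k)}$, if $V=V_k$ and $E$
is the symmetric traceless type of a rank $j\le k$. The system $\Phi^{(k)}$
is even or odd under the antipodal map.
\end{theorem}

The systems $\Phi^\pm$ are the boundary values constructed in~\cite{FNO1}.
For $j=0$, the system $\Phi^{(k)}$ belongs to the known discrete spectrum of
$L^2(X)$~\cite{Fa}. Multiplicities of this kind also arise in the theory of
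symmetry breaking operators~\cite{KSp}. What we need here is that the list
is complete.

\section{Two-point functions}

Call $\chi$ \emph{allowed} if some nontrivial irreducible unitary module
$V_+$ with the infinitesimal character $\chi$ contains $E_+$. By (b), $V_+$
is unique. The element $g_{i\pi}\in G_\C$ normalizes $G$ and $K$ and
exchanges the poles. Twisting by it turns $V_+$ into the unique module $V_-$
with the same $\chi$ that contains $E_-$, and conversely. The modules
$V_\pm$ may or may not be isomorphic. We write
\[
W^{\ve\ve'}_\chi(x,x')=\Phi^\ve(x)\Phi^{\ve'}(x')^\dagger,
\qquad\ve,\ve'=\pm ,
\]
where the mixed kernels are defined only if $V_+\cong V_-$.

We shall need the singularities of these kernels, so we compute them by
expanding over plane waves. It is known that such matrix elements are
hypergeometric~\cite{Ne}, and the integral below is a standard conformal
integral~\cite{SD}.

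\medskip\noindent{\it Plane waves.}
Realize $V_+$ as a subquotient of a principal series with $M$-type $\sigma$.
Then $\sigma$ occurs in $E$. Hence the same series contains $E_-$ and,
by~(b), has $V_-$ as a subquotient. Let $F$ be the irreducible $G_\C$-module
with highest weight $(\ell,\sigma)$. By the interlacing rule it contains $E$
once. We identify the fibre $\cE_z$ with the image of the corresponding
projector $\Pi(z)\in\End F$. This projector is holomorphic and equivariant
on $X_\C$. We give $F$ a $G_u$-invariant scalar product and identify
$F\otimes\bar F$ with $\End F$, on which $G$ acts by $T\mapsto gTg^\dagger$.

Let $\xi_0=e_0+e_d$, and let $F_{\xi_0}\cong\sigma$ be the subspace of $F$
on which $g_t=e^{\ell t}$. Let $Q(\xi_0)$ be the orthogonal projector on it.
On the forward light cone put
\[
F_{g\xi_0}=gF_{\xi_0},\qquad Q(g\xi_0)=gQ(\xi_0)g^\dagger .
\]
The element $Q(\xi_0)$ is fixed by the stabilizer of $\xi_0$, and $g_t$
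multiplies it by $e^{nt}$. It is therefore the highest vector of a copy of
$P_n$. So $Q$ extends to an equivariant harmonic polynomial on $\C^{d+1}$,
homogeneous of degree $n$, with values in $\End F$. Define the polynomials
$Q_j$ by
\[
Q(y+sy')=\sum_{j=0}^ns^jQ_j(y,y').
\]

The principal series $\pi$ acts on the functions $\psi(\xi)\in F_\xi$ that
are homogeneous of degree $a-d+1$, for a suitable $a\in\C$. Put $b=d-1+n-a$.
Let $d\xi$ be the normalized measure on the sphere $\xi^0=1$. Integration
against it is $G$-invariant on functions of degree $1-d$. Hence the map
\[
\psi\mapsto\Pi(z)\int(-i\ve z\cdot\xi)^{-a}\psi(\xi)\,d\xi,\qquad z\in T^\ve,
\]
is equivariant. For $d=4$, $n=0$ and $a=\frac32+i\mu$ it is an expansion
over the plane waves of~\cite{P}.

Let $p_\ve$ be the value of this map at $z=\ve ie_0$. For $e\in E_\ve$ put
$(\iota_\ve e)(\xi)=(\xi^0)^{-b}Q(\xi)e$. The $K$-map $p_\ve\iota_\ve$ has
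trace ${\rm tr}\,\Pi(\ve ie_0)Q(\xi_0)$, which is positive because
$KF_{\xi_0}$ spans $F$. So $p_\ve\iota_\ve$ is a positive scalar. Since
$K$-types have multiplicity one, $p_\ve\pi(g)\iota_{\ve'}$ is a nonzero
multiple of $\alpha_\ve U(g)\alpha_{\ve'}^\dagger$. We normalize
$\alpha_\pm$ so that the two are equal for $\ve=\ve'$. Then on the
hyperbolic spaces
\begin{equation}\label{WJ}
\Phi^\ve(z)\Phi^{\ve'}(z')^\dagger
=c_{\ve\ve'}\,\Pi(z)\,J(-i\ve z,\,i\ve'\bar z')\,\Pi(z')^\dagger ,
\end{equation}
where $c_{++}=c_{--}=1$, the mixed constants are nonzero, and
\[
J(y,y')=\int(y\cdot\xi)^{-a}(y'\cdot\xi)^{-b}Q(\xi)\,d\xi .
\]

\medskip\noindent{\it Evaluation of the integral.}
For a forward timelike $p$ we have
$\int(p\cdot\xi)^{1-d}d\xi=(p\cdot p)^{(1-d)/2}$. Applying the harmonic
operator $Q(\partial_p)$ gives
\[
\int(p\cdot\xi)^{-a-b}Q(\xi)\,d\xi
=\frac{2^n\bigl(\frac{d-1}2\bigr)_n}{(d-1)_n}\,Q(p)\,(p\cdot p)^{(1-d)/2-n}.
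\]
For ${\rm Re}\,a>0$ and ${\rm Re}\,b>0$ we combine the two factors in $J$
with a Feynman parameter $s$, so that $p=y+sy'$. Then we use
\[
\int_0^\infty\frac{s^{B-1}\,ds}{(1+2s\,y\cdot y'+s^2)^{(A+B)/2}}
=\frac{\Gamma(A)\Gamma(B)}{\Gamma(A+B)}\,
{}_2F_1\Bigl(A,B;\frac{A+B+1}2;\frac{1-y\cdot y'}2\Bigr),
\]
which follows by expanding in powers of $1-y\cdot y'$. The result is
\begin{equation}\label{J}
J(y,y')=\frac1{2^n(d/2)_n}\sum_{j=0}^n(a)_{n-j}(b)_j\,Q_j(y,y')\,
f_j\Bigl(\frac{1-y\cdot y'}2\Bigr).
\end{equation}
Here
\[
f_j={}_2F_1(a_j,b_j;c;\,\cdot\,),\quad a_j=a+n-j,\quad b_j=b+j,\quad
c=\frac d2+n,
\]
so that $a_j+b_j=2c-1$. Both sides of~(\ref{J}) are entire in $a$, so it
holds for all $a$. From now on $J$ denotes the right-hand side of~(\ref{J}).
It is holomorphic for $y\cdot y'\notin(-\infty,-1]$ and satisfies
$J(-y,-y')=(-1)^nJ(y,y')$.

\medskip\noindent{\it Boundary values.}
By (f), the operator $\Phi^\ve(z):\cH\to\cE_z$ extends holomorphically to
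$T^\ve$. Let $z\in T^\ve$, and let $z'$ be real or lie in $T^{\ve'}$. The
sum $y+y'$ of the two arguments of $J$ in~(\ref{WJ}) has a forward timelike
real part. Hence $2+2y\cdot y'=(y+y')^2\notin(-\infty,0]$. So~(\ref{WJ})
holds on $T^\ve\times T^{\ve'}$.

For $z=z'$ the argument of $f_j$ is $1-\im z\cdot\im z$. Thus
$\|\Phi^\ve(z)\|$ grows at most like a power as $z$ approaches $X$, and
$\Phi^\ve(z)$ has a boundary value in the sense of distributions. This
boundary value agrees with the system $\Phi^\ve$ of section 4 on $V$, and
therefore on $\cH$.

Introduce the functions
\begin{align*}
w(z)&=\Pi(z)J(-iz,io)\Pi(o)^\dagger,&&z^d\notin[1,\infty),\\
\tilde w(z)&=\Pi(z)J(-iz,-io)\Pi(o)^\dagger,&&z^d\notin(-\infty,-1].
\end{align*}
The second one is used only if $V_+\cong V_-$. Denoting by $x\pm i0$ the
boundary values from $T^\pm$, we get
\begin{equation}\label{bv}
\begin{aligned}
W^{++}_\chi(x,o)&=w(x+i0),&W^{--}_\chi(x,o)&=(-1)^nw(x-i0),\\
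W^{+-}_\chi(x,o)&=c_{+-}\tilde w(x+i0),\quad&
W^{-+}_\chi(x,o)&=(-1)^nc_{-+}\tilde w(x-i0).
\end{aligned}
\end{equation}

Consider the curve $z(q)=g_to$, where $q=e^t\in\C^*$. Its upper and lower
half-planes lie in $T^+$ and $T^-$, and its real points lie in $X$. Along
it, $w$ is cut on $q>0$ and $\tilde w$ is cut on $q<0$. Each is a sum of the
functions $f_j$ with coefficients that are Laurent polynomials in $q$.

Suppose that $w(z(q))$ extended holomorphically to $\C^*$. It has at most
power growth at $0$ and $\infty$, so it would be a Laurent polynomial. The
expression~(\ref{WJ}) is equivariant under complex boosts. Therefore, up to
constant invertible factors, $w(z(-e^t))$ equals
$g_t\alpha_+U(g_{-t})\alpha_+^\dagger$ for real $t$. Then
$\alpha_+U(g_{-t})\alpha_+^\dagger$ would be a Laurent polynomial in
$e^{t/2}$. By (g) it tends to zero as $t\to\pm\infty$, so it would vanish
identically. As $G=K\{g_t\}K$, this contradicts irreducibility. The same
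argument applies to $\tilde w(z(e^t))$ and
$\alpha_+U(g_{-t})\alpha_-^\dagger$. Thus we have

\begin{lemma}\label{l1}
Neither $w(z(q))$ nor $\tilde w(z(q))$ extends holomorphically to $\C^*$. In
particular, neither vanishes identically.
\end{lemma}

\section{Causal fields over de Sitter space}

\noindent{\it Free fields.}
Let $\Phi$ and $\Psi$ be CS systems of type $E$, and let $\kappa=\pm1$.
Take two independent sets of bosonic ($\kappa=1$) or fermionic ($\kappa=-1$)
annihilation operators $\hat a_i,\hat b_i$. The quantized field
\begin{equation}\label{field}
\phi(x)=\sum_i\Phi_{v_i}(x)\,\hat a_i+\sum_i\Psi_{v'_i}(x)\,\hat b_i^\dagger
\end{equation}
is covariant, and
\[
\phi(x)\phi(x')^\dagger-\kappa\,\phi(x')^\dagger\phi(x)
=W_\Phi(x,x')-\kappa W_\Psi(x,x').
\]
For $\Phi=\Phi^+$, $\Psi=\Phi^-$ and $\kappa=(-1)^n$, the right-hand side is
the \emph{propagator}
\begin{equation}\label{D}
D_\chi=W_\chi^{++}-(-1)^nW_\chi^{--},\qquad D_\chi(x,o)=w(x+i0)-w(x-i0).
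\end{equation}
It is causal, since $w$ is holomorphic where $x^d<1$; compare~\cite{FNO2}.
It is not zero. Otherwise $w$ would extend across $X$ by the
edge-of-the-wedge theorem, contrary to Lemma~\ref{l1}.

We now show that $D_\chi$ is the only possibility. Suppose that
$\cN=\sum\delta_{\ve\ve'}W_\chi^{\ve\ve'}$ is causal, where the matrix
$\delta$ is Hermitian. Near the point $-o$ the kernel $\cN(x,o)$ vanishes,
and $W^{\pm\pm}_\chi(x,o)$ are real analytic.

Assume $\delta_{+-}\ne0$. By~(\ref{bv}), a combination of $\tilde w(x+i0)$
and $\tilde w(x-i0)$ with both coefficients nonzero is analytic near $-o$.
By the edge-of-the-wedge theorem, each of the two boundary values is
analytic there. They agree on the open set $x^d>-1$, so they agree near
$-o$. Hence $\tilde w(z(q))$ extends holomorphically to a neighbourhood of
$q=-1$. Its jump is real analytic on each of the intervals $(-\infty,-1)$
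and $(-1,0)$, so the jump vanishes on both. This contradicts
Lemma~\ref{l1}.

Thus $\delta_{+-}=0$, and $\cN(x,o)=(\delta_{++}+(-1)^n\delta_{--})\,w(x)$
for $x^d<1$. By Lemma~\ref{l1}, $w$ does not vanish identically in this
region. We obtain

\begin{lemma}\label{l2}
For Hermitian $\delta$, the kernel $\sum\delta_{\ve\ve'}W_\chi^{\ve\ve'}$ is
causal if and only if $\delta=\rho\diag(1,-(-1)^n)$ for some real $\rho$. It
is then equal to $\rho D_\chi$.
\end{lemma}

Let $W^{(k)}$ be the two-point function of $\Phi^{(k)}$. It is even or odd
under $x\mapsto-x$. If it were causal, the support of $W^{(k)}(x,o)$ would
lie in both $x^d\ge1$ and $x^d\le-1$, and so would be empty. Hence
\emph{$W^{(k)}$ is not causal}. Its infinitesimal character is that of
$P_k$. Since $P_k$ contains $E_+$, this character is not allowed, by~(b).

\medskip\noindent{\it General fields.}
Let now $\phi$ be any covariant field of type $E$, free or interacting, with
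an invariant vacuum $\Omega$. Put
\[
W_1(x,x')=\langle\Omega|\phi(x)\phi(x')^\dagger|\Omega\rangle,\qquad
W_2(x,x')=\langle\Omega|\phi(x')^\dagger\phi(x)|\Omega\rangle .
\]
These are invariant kernels of positive type. Causality of the field implies
that $W_1-\kappa W_2$ is causal. Let $\Phi_1,\Phi_2$ be the injective CS
systems of $W_1,W_2$. We assume that their Hilbert spaces contain no
invariant vectors; for a unique vacuum this only means that
$\langle\phi\rangle$ has been subtracted. We also assume that the
self-adjoint operator $\cC$ is bounded below on both spaces, say
$\cC\ge-\lambda_0$.

The nuclear spectral theorem~\cite{GV} for $\cC$ gives a measure $\mu$ and
positive kernels $W_{i,\lambda}$ such that
\[
\Phi_i(x)\,h(\cC)\,\Phi_i(x')^\dagger
=\int h(\lambda)W_{i,\lambda}(x,x')\,d\mu(\lambda)
\]
for bounded Borel functions $h$. For almost all $\lambda$, the kernels
$W_{i,\lambda}$ satisfy $\cC W_{i,\lambda}=\lambda W_{i,\lambda}$ and are
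invariant. (It suffices to check this on countable dense sets of test
functions and group elements.)

The $K$-finite vectors in the Hilbert space of $W_{i,\lambda}$ embed into
$\cS$. So all $K$-multiplicities are finite, and the space is a direct sum
of irreducible representations. By Theorem~\ref{t1}, each summand contains
$E_+$ or $E_-$, or is the module $V_k$ with $\lambda=-k(k+d-1)$. Hence there
are finitely many summands, and
\begin{equation}\label{fibre}
W_{i,\lambda}=\sum_{\chi(\cC)=\lambda}\ \sum_{\ve,\ve'}
\Lambda_{i,\chi}^{\ve\ve'}W_\chi^{\ve\ve'}+m_{i,k}W^{(k)} .
\end{equation}
The first sum is a finite sum over allowed characters. The $2\times2$
matrices $\Lambda_{i,\chi}$ are positive semidefinite, and diagonal if
$V_+\not\cong V_-$. The term with $m_{i,k}\ge0$ is present only in the
exceptional case of Theorem~\ref{t1}.

It remains to pass from causality of the integral to causality of its
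fibres. We introduce an extra coordinate, as in Dyson's treatment of
commutators in flat space~\cite{Dy}, and then use a timelike tube argument
of the kind introduced by Borchers~\cite{Bo}.

The wedges ${\cal O}=\{x^d>|x^0|\}$ and $-{\cal O}$ are spacelike to each
other. Every spacelike pair of points can be moved into
${\cal O}\times(-{\cal O})$ by $G$. Smear $x'$ with a test section supported
in $-{\cal O}$, and put
\[
\cN(x,s)=\int\cos\bigl(s\sqrt{\lambda+\lambda_0}\bigr)\,
(W_{1,\lambda}-\kappa W_{2,\lambda})(x,x')\,d\mu(\lambda).
\]
This is a distribution in $x$ that depends smoothly on $s\in\R$. It
satisfies
\begin{equation}\label{wave}
(\Box-\partial_s^2+{\rm const})\,\cN=0 ,
\end{equation}
a system on $X\times\R$ with analytic coefficients and scalar principal
part. If $W_1-\kappa W_2$ is causal, then $\cN$ and $\partial_s\cN$ vanish
on ${\cal O}\times\{0\}$. So $\theta(s)\cN$ also solves~(\ref{wave}) in
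${\cal O}\times\R$.

We use static coordinates in ${\cal O}$,
\[
x=\bigl(\sqrt{1-{\bf r}^2}\,\sinh t,\ {\bf r},\ \sqrt{1-{\bf r}^2}\,\cosh t\bigr),
\qquad|{\bf r}|<1 .
\]
For $0<r_0<1$ consider, in the region $|{\bf r}|<r_0$, the function
\[
\varphi=s+\sqrt{1-r_0^2}\,\sqrt{1+t^2}+\frac1{r_0^2-{\bf r}^2}.
\]
Its sublevel sets in $s\ge0$ are compact. Its gradient is spacelike, because
the Lorentzian square of the gradient is at most
$(\partial_t\varphi)^2/(1-{\bf r}^2)-1<0$.

Suppose that the support of $\theta(s)\cN$ meets this region. Then $\varphi$
attains a minimum on that part of the support. Near the point of minimum,
the support lies on one side of a noncharacteristic hypersurface through the
point. Holmgren's theorem~\cite[\S8.6]{Ho} forbids this. Since $r_0$ is
arbitrary and $\cN$ is even in $s$, we conclude that $\cN=0$ on
${\cal O}\times\R$.

A finite measure on a half-line is determined by its cosine transform.
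Taking countable dense sets of test sections, we find that
$W_{1,\lambda}-\kappa W_{2,\lambda}$ vanishes on
${\cal O}\times(-{\cal O})$ for almost all $\lambda$. By invariance it is
causal.

Finally, the Casimir operators act on the first argument as differential
operators, so they preserve causality. They separate the finitely many
characters in~(\ref{fibre}). Therefore the part of
$W_{1,\lambda}-\kappa W_{2,\lambda}$ belonging to each character is causal
by itself. Lemma~\ref{l2} and the remark following it now give our main
result; its converse part is immediate from~(\ref{D}).

\begin{theorem}\label{t2}
Let $W_1,W_2$ be invariant kernels of positive type and of Lorentz type $E$.
Suppose that their Hilbert spaces contain no invariant vectors and that
$\cC$ is bounded below on them. Then
$W_i=\int W_{i,\lambda}\,d\mu(\lambda)$, with $W_{i,\lambda}$ of the
form~(\ref{fibre}). The kernel $W_1-\kappa W_2$ is causal if and only if,
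for almost all $\lambda$,
\begin{equation}\label{cond}
\Lambda_{1,\chi}-\kappa\Lambda_{2,\chi}
=\rho_\chi\begin{pmatrix}1&0\\0&-(-1)^n\end{pmatrix},\qquad
m_{1,k}=\kappa\,m_{2,k},
\end{equation}
with real $\rho_\chi$. In that case
\[
W_1-\kappa W_2=\int\sum_{\chi(\cC)=\lambda}\rho_\chi D_\chi\,d\mu(\lambda).
\]
\end{theorem}

Every such pair $W_1,W_2$ is realized by a generalized free
field~(\ref{field}). We draw four consequences.

\smallskip
1) \emph{Admissible Lorentz types.} An irreducible representation can
contribute to the (anti)commutator of a causal field of type $E$ if and only
if it contains $E_+$ or $E_-$. For $d=4$ and $E=(j_1,j_2)$, Dixmier's lists
of $K$-types~\cite{Di} make this explicit:
\[
\begin{array}{ll}
\nu_{m,s}:&|j_1-j_2|\le s\le j_1+j_2,\\
\pi^\pm_{p,q}:&q\le|j_1-j_2|\le p\le j_1+j_2,\\
\pi_{p,0}=V_{p-1}:&j_1=j_2\ge p/2 .
\end{array}
\]
Here $j_1+j_2-s$, respectively $j_1+j_2-p$, must be an integer. The first
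line, and the second one for $p=q$, are Weinberg's conditions for massive
and massless particles~\cite{W}. The case $q<p$ gives the condition for
partially massless particles.

\smallskip
2) \emph{$\alpha$-vacua.} Let $V_+\cong V_-$ and $\kappa=(-1)^n$. Let $\Phi$
and $\Psi$ in~(\ref{field}) be irreducible, and normalize $\rho_\chi=1$.
Solving~(\ref{cond}) for matrices of rank one gives, up to phases,
\[
\Phi=\cosh\alpha\,\Phi^++e^{i\beta}\sinh\alpha\,\Phi^-,\qquad
\Psi=\sinh\alpha\,\Phi^++e^{i\beta}\cosh\alpha\,\Phi^-
\]
for bosons, and
\[
\Phi=\cos\alpha\,\Phi^++e^{i\beta}\sin\alpha\,\Phi^-,\qquad
\Psi=-\sin\alpha\,\Phi^++e^{i\beta}\cos\alpha\,\Phi^-
\]
for fermions. So families like those of~\cite{MA,Col} exist for every spin,
and there are no others.

\smallskip
3) \emph{Spin and statistics.} If $n$ is even and $\kappa=-1$, the left-hand
sides of~(\ref{cond}) are nonnegative, which forces $W_1=W_2=0$. Thus a
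tensor field cannot anticommute, whatever the analytic properties of the
vacuum. If $n$ is odd and $\kappa=1$, nonzero solutions do exist, for
instance $\Lambda_{1,\chi}=1$, $\Lambda_{2,\chi}=0$. They correspond to the
commuting spinor fields that Pauli~\cite{Pa} excludes by positivity of the
energy. Suppose, however, that $\Lambda_{1,\chi}$ has only the $++$ entry
and $\Lambda_{2,\chi}$ only the $--$ entry, as for the vacuum
of~\cite{BM,P}. Then~(\ref{cond}) reads
$\Lambda_{1,\chi}^{++}=\kappa(-1)^n\Lambda_{2,\chi}^{--}$. For a nonzero
field the statistics is then normal, and particles and antiparticles have
equal spectral weights.

\smallskip
4) \emph{The bound on $\cC$ is necessary.} We have
$\cC=-\sum_iJ_{0i}^2+\frac12\sum_{i,k}J_{ik}^2$, and the first term is
nonnegative. Hence $\cC$ is bounded below uniformly on all representations
containing $E_\pm$. The assumption therefore excludes only an infinite tower
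of the systems $\Phi^{(k)}$. It cannot be dropped. The scalar kernels
$W_1=\delta(x,x')$ and $W_2=0$ are positive and invariant, and $W_1+W_2$ is
causal. This would be impossible by 3) if the theorem applied to them.

\section{Propagator and Huygens' principle}

Put $\zeta=(x^d-1)/2$, so that the light cone of $o$ is $\zeta=0$.
By~(\ref{J}) and~(\ref{D}),
\begin{equation}\label{Dexp}
D_\chi(x,o)=\frac{(-i)^n}{2^n(d/2)_n}\sum_{j=0}^n(-1)^j(a)_{n-j}(b)_j\,
\Pi(x)Q_j(x,o)\Pi(o)^\dagger\,[f_j],
\end{equation}
where $[f_j]$ is the difference of the boundary values of $f_j(1+\zeta)$
from $T^+$ and $T^-$.

In the region $x^d>-1$ we use the coordinates
$u^\mu=x^\mu/\sqrt{2(1+x^d)}$, $\mu=0,\ldots,d-1$. In these coordinates
$\zeta=u\cdot u$. The Riesz distributions
\[
R_\nu=\sgn(u^0)\,\frac{(u\cdot u)_+^\nu}{\Gamma(\nu+1)}
\]
are entire in $\nu$, also at the vertex $u=0$. They satisfy
\[
\zeta^mR_\nu=(\nu+1)_mR_{\nu+m},\qquad
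\Gamma(-\nu)\,[(-\zeta)^\nu]=2\pi iR_\nu .
\]
Both identities are clear for ${\rm Re}\,\nu>0$ and follow by continuation
otherwise. For noninteger $c$, Gauss' connection formula reads
\begin{multline}\label{conn}
f_j(1+\zeta)=(\mbox{a function holomorphic at }\zeta=0)\\
+\frac{\Gamma(c)\Gamma(c-1)}{\Gamma(a_j)\Gamma(b_j)}\,(-\zeta)^{1-c}\,
{}_2F_1(c-a_j,c-b_j;2-c;-\zeta).
\end{multline}
Hence, for $|\zeta|<1$,
\begin{equation}\label{jump}
[f_j]=\frac{2\pi i\,\Gamma(c)}{\Gamma(a_j)\Gamma(b_j)}
\sum_{m=0}^\infty\frac{(-1)^m(c-a_j)_m(c-b_j)_m}{m!}\,R_{m+1-c}.
\end{equation}
Both sides are holomorphic in the parameters subject to $a_j+b_j=2c-1$, so
(\ref{jump}) holds for integer $c$ as well. For larger $\zeta$ the jump is
obtained by analytic continuation along $\zeta>0$.

If $d$ is even, $c$ is an integer and
$R_{-1-k}=\sgn(x^0)\,\delta^{(k)}(\zeta)$. The terms with $m\ge c-1$ are
summed by means of $(c-a_j)_{c-1}=\Gamma(b_j)/\Gamma(c-a_j)$, the same
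identity with $a_j$ and $b_j$ exchanged, and the reflection formula. This
gives
\begin{multline}\label{even}
[f_j]=\sgn(x^0)\biggl\{\frac{2\pi i\,\Gamma(c)}{\Gamma(a_j)\Gamma(b_j)}
\sum_{m=0}^{c-2}\frac{(-1)^m(c-a_j)_m(c-b_j)_m}{m!}\,\delta^{(c-2-m)}(\zeta)\\
+2i\sin(\pi a_j)\,\theta(\zeta)\,f_j(-\zeta)\biggr\}.
\end{multline}
For $d=4$, $n=0$ and $a=\frac32+i\mu$ we get
\[
D_\chi(x,o)=2i\cosh(\pi\mu)\sgn(x^0)\biggl\{\frac{\delta(\zeta)}{\mu^2+\frac14}
-\theta(\zeta)\,{}_2F_1\Bigl(\frac32+i\mu,\frac32-i\mu;2;-\zeta\Bigr)\biggr\}.
\]
Up to a constant factor, the second term is the propagator of~\cite{P}. The
first is the familiar light cone singularity, which the method of~\cite{P}
did not reach.

\emph{Huygens' principle} says that $D_\chi(x,o)=0$ for $\zeta>0$.
By~(\ref{Dexp}) and~(\ref{even}), it holds if $d$ is even and $a\in\Z$.

Conversely, assume that it holds. Then $w(z(q))$ has no jump across $q>0$,
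$q\ne1$. It is therefore holomorphic on $\C^*\setminus\{1\}$, with at most
power growth at $0$, $1$ and $\infty$. So it is rational, and by
Lemma~\ref{l1} it is nonzero. On the other hand, as $q\to-\infty$ the
expression~(\ref{J}) expands in the powers $(-q)^{-a+k}$ and $(-q)^{-b+k}$,
$k\in\Z$, possibly multiplied by $\log(-q)$. Since $a+b\in\Z$, a nonzero
rational function can have such an expansion only if $a\in\Z$.

Suppose in addition that $d$ is odd, so that $c$ is a half-integer. On our
curve $\zeta=\sinh^2(t/2)$, and $(-\zeta)^{1/2}=\mp i\sinh(t/2)$ for
$\pm\im t>0$. By~(\ref{conn}), near $q=1$ we have $w=w_0\pm w_1$ for
$\pm\im q>0$, where $w_0$ is holomorphic and $w_1$ is meromorphic. The
absence of a jump gives $w_1=0$. Then $w(z(q))$ is holomorphic on $\C^*$,
contrary to Lemma~\ref{l1}. So $d$ must be even.

It remains to express the condition $a\in\Z$ in terms of the representation.
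The conformal weight is $\Delta=a-\ell$. For even $d$ the infinitesimal
character is
\[
\Bigl(\Delta-\frac{d-1}2,\ \sigma_1+\frac{d-3}2,\ \ldots,\
\sigma_{d/2-1}+\frac12\Bigr).
\]
All the $\sigma_i$ differ from $\ell$ by integers. Hence $a\in\Z$ exactly
when this vector belongs to the weight lattice of ${\rm Spin}(d+1)$, that
is, when $\chi$ is integral. We have proved

\begin{theorem}\label{t3}
Let $\chi$ be allowed for the Lorentz type $E$. The propagator $D_\chi$ is
supported on the light cone if and only if $d$ is even and $\chi$ is
integral. In particular, this property depends only on the representation,
and not on the Lorentz type of the field that carries it.
\end{theorem}

Thus in even dimensions all discrete and exceptional series propagate on the
light cone, for every spin and symmetry type. This establishes the null
propagation conjectured in~\cite{DW} for the gauge-invariant fields of all
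unitary partially massless representations, bosonic and fermionic, and it
supplies the converse. For $d=4$ the complete list consists of
$\pi^\pm_{p,q}$, $\pi_{p,0}$ and the conformally coupled massless scalar. In
odd dimensions every propagator $D_\chi$ has a tail, even for massless
fields.

\begin{thebibliography}{99}
\bibitem{BM} Bros J and Moschella U 1996 {\it Rev. Math. Phys.} {\bf 8} 327
\bibitem{P} Pol'shin S A 2000 Quantization of fields over de Sitter space by
the method of generalized coherent states. I. Scalar field, arXiv preprint
\bibitem{FNO1} Frahm J, Neeb K-H and \'Olafsson G, Nets of standard
subspaces on non-compactly causal symmetric spaces, arXiv:2303.10065
\bibitem{FNO2} Frahm J, Neeb K-H and \'Olafsson G, Realization of unitary
representations of the Lorentz group on de Sitter space, arXiv:2401.17140
\bibitem{LPSS} Loparco M, Penedones J, Salehi Vaziri K and Sun Z, The
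K\"all\'en--Lehmann representation in de Sitter spacetime, arXiv:2306.00090
\bibitem{Sch} Schaub V, Spinors in (anti-)de Sitter space, arXiv:2302.08535
\bibitem{MA} Mottola E 1985 {\it Phys. Rev.} D {\bf 31} 754;
Allen B 1985 {\it Phys. Rev.} D {\bf 32} 3136
\bibitem{Col} Collins H 2005 {\it Phys. Rev.} D {\bf 71} 024002
\bibitem{OS} \'Olafsson G and Sitiraju I, Analytic wavefront sets of
spherical distributions on de Sitter space, arXiv:2309.10685
\bibitem{DW} Deser S and Waldron A, Null propagation of partially massless
higher spins in (A)dS and cosmological constant speculations, hep-th/0105181
\bibitem{DW2} Deser S and Waldron A, Conformal invariance of partially
massless higher spins, hep-th/0408155
\bibitem{GP} Gazeau J-P and Pejhan H, Covariant quantization of the
partially massless graviton field in de Sitter spacetime, arXiv:2306.10086
\bibitem{W} Weinberg S 1964 {\it Phys. Rev.} {\bf 134} B882;
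1969 {\it Phys. Rev.} {\bf 181} 1893
\bibitem{Kn} Knapp A W 1986 {\it Representation Theory of Semisimple Groups}
(Princeton University Press)
\bibitem{LM} Lepowsky J and McCollum G W 1973 {\it Trans. Amer. Math. Soc.}
{\bf 176} 45
\bibitem{Knop} Knop F 1990 {\it J. Reine Angew. Math.} {\bf 406} 5
\bibitem{Hi} Hirai T 1962 {\it Proc. Japan Acad.} {\bf 38} 258; for a review
see Hinterbichler K, De Sitter representations, arXiv:2606.26221
\bibitem{VZ} Vogan D A and Zuckerman G J 1984 {\it Compositio Math.}
{\bf 53} 51
\bibitem{BD} van den Ban E P and Delorme P 1988 {\it J. Funct. Anal.}
{\bf 80} 284
\bibitem{KS} Kr\"otz B and Stanton R J 2004 {\it Ann. Math.} {\bf 159} 641
\bibitem{HM} Howe R E and Moore C C 1979 {\it J. Funct. Anal.} {\bf 32} 72
\bibitem{Fa} Faraut J 1979 {\it J. Math. Pures Appl.} {\bf 58} 369
\bibitem{KSp} Kobayashi T and Speh B 2018 {\it Symmetry Breaking for
Representations of Rank One Orthogonal Groups II} (Lecture Notes in
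Mathematics 2234, Springer)
\bibitem{Ne} Neretin Yu A, $K$-finite matrix elements of irreducible
Harish-Chandra modules are hypergeometric, math/0602370
\bibitem{SD} Simmons-Duffin D, Projectors, shadows, and conformal blocks,
arXiv:1204.3894
\bibitem{GV} Gel'fand I M and Vilenkin N Ya 1964 {\it Generalized Functions}
vol 4 (Academic Press)
\bibitem{Dy} Dyson F J 1958 {\it Phys. Rev.} {\bf 110} 1460
\bibitem{Bo} Borchers H-J 1961 {\it Nuovo Cimento} {\bf 19} 787
\bibitem{Ho} H\"ormander L 1990 {\it The Analysis of Linear Partial
Differential Operators I} 2nd edn (Springer)
\bibitem{Di} Dixmier J 1961 {\it Bull. Soc. Math. France} {\bf 89} 9
\bibitem{Pa} Pauli W 1940 {\it Phys. Rev.} {\bf 58} 716
\end{thebibliography}

\end{document}
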